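\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\K{\mathcal K}
\def\U{\mathcal U}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\KK{\operatorname{KK}}
\def\RKK{\mathcal{R}\!\operatorname{KK}}
\def\Ad{\operatorname{Ad}}
\def\Aut{\operatorname{Aut}}
\def\id{\operatorname{id}}
\def\diag{\operatorname{diag}}
\def\Tr{\operatorname{Tr}}
\def\eps{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title[Noncommutative torus bundles and logarithms]{A short proof of the $\RKK$-criterion for noncommutative principal torus bundles}
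\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echterhoff, Nest and Oyono-Oyono showed that a noncommutative principal torus bundle is $\RKK$-equivalent to a commutative one exactly when the fundamental group of the base acts trivially on the $K$-theory of the fibres. We give a short proof which needs neither the classification of these bundles nor generators for the $K$-theory of noncommutative tori. The monodromy is detected by one explicit loop of unitary $2\times2$ matrices. The method also treats arbitrary base spaces and determines exactly which hypothesis on the base the theorem requires.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{ENO}, in which Echterhoff, Nest and Oyono-Oyono decide when a noncommutative principal torus bundle is equivalent to a classical one in Kasparov's $\RKK$-theory. Their objects are the following, where $\K$ stands for the compact operators on a separable infinite dimensional Hilbert space.

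\begin{defn}
An {\em NCP $\TT^n$-bundle} over a locally compact space $X$ is a separable $C_0(X)$-algebra $A=A(X)$ carrying a $C_0(X)$-linear action of $\TT^n$ whose crossed product is $C_0(X)$-linearly isomorphic to $C_0(X,\K)$.
\end{defn}

The commutative examples are the algebras $C_0(Y)$ for principal $\TT^n$-bundles $Y\to X$. The basic noncommutative example is the group algebra of the discrete Heisenberg group, a bundle of rotation algebras over the circle. In general the fibre $A_x$ is stably isomorphic to a noncommutative torus with relations $u_ju_k=f_{jk}(x)u_ku_j$, and
$$f=(f_{jk})_{j<k}:X\to\TT^{n(n-1)/2}$$
is called the {\em classifying map} (see \S\ref{sec-prel}). The groups $K_*(A_x)$ form a local system on $X$, the {\em $K$-theory group bundle} $\K_*(A)$ (see \S\ref{sec-bundle}).

\begin{thm}[{\cite[Theorems 0.3 and 7.2]{ENO}}]\label{thm-main}
Let $X$ be path connected and locally path connected. For an NCP $\TT^n$-bundle $A$ over $X$, the following conditions are equivalent:
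\begin{enumerate}
\item There is a principal $\TT^n$-bundle $Y\to X$ such that $A$ and $C_0(Y)$ are $\RKK$-equivalent over $X$.
\item $\K_*(A)$ is a trivial group bundle.
\item $\pi_1(X,x)$ acts trivially on $K_*(A_x)$ for all $x\in X$.
\item The classifying map $f$ is null-homotopic.
\end{enumerate}
\end{thm}

The introduction of \cite{ENO} announces this result for ``(locally) path connected'' spaces, while the displayed statements ask only for path connectedness. Under that weaker hypothesis the implication from (iii) to (i) is false, as we show in Example \ref{ex-Warsaw}. The next theorem describes the general situation. It contains every implication between the four conditions which remains true.

\begin{thm}\label{thm-general}
Let $A$ be an NCP $\TT^n$-bundle over an arbitrary base $X$.
\begin{itemize}
\item[(a)] Conditions {\rm(i)} and {\rm(iv)} are equivalent, and they imply {\rm(ii)} and {\rm(iii)}.
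\item[(b)] If $X$ is path connected, then each of {\rm(ii)} and {\rm(iii)} holds if and only if $f$ induces the zero map on $\pi_1(X)$.
\end{itemize}
\end{thm}

Both directions of the proof rest on logarithms of $f$. A global logarithm produces an action of $\RR^n$ which cancels the noncommutativity without changing the $\RKK$-class. For the converse, recall that a commutator of unitaries is joined to $1$ by an explicit path of $2\times2$ matrices. A number $\theta$ with $e^{2\pi i\theta}=f_{jk}(x)$ closes this path for $u_j,u_k$ to a loop, and so defines a class $b_x(\theta)\in K_0(A_x)$. Replacing $\theta$ by $\theta+1$ adds the class of the unit of the noncommutative torus. Hence the monodromy of the logarithm is part of the monodromy of $\K_*(A)$.

The only earlier proof of the whole theorem known to us is the one in \cite{ENO}. It starts from the Echterhoff--Williams classification (see \cite{EW}), and obtains homotopy invariance from the Connes--Thom isomorphism, Green's imprimitivity theorem and Dixmier--Douady theory. It then shows that $\K_*(A)$ is unchanged by twisting with principal bundles, and reduces to a universal bundle and from there to $n=2$. That case is settled with Rieffel's projective modules and Connes' computation of their Chern characters. The loop just described replaces both the reductions and the computation. Of the deeper tools of \cite{ENO} we keep only Takai duality and Kasparov's equivariant Bott periodicity, and no result of that paper is assumed.

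The ingredients have precedents. Removing a cocycle with a projective regular representation is the Packer--Raeburn stabilization trick \cite{PaR}. That deformation by a real cocycle preserves $K$-theory goes back to Rieffel \cite{Rie}. Our \S\ref{sec-log} is a direct version, over $X$, of the arguments of Kasprzak \cite{Kp} and Sangha \cite{San}, and NCP bundles were described as parametrized deformations by Hannabuss and Mathai \cite{HM}. Another approach to homotopy invariance, through the Baum--Connes conjecture, is given in \cite{ENO2}. The class $b_x(\theta)$ is modelled on the Bott element of Exel and Loring \cite{EL}, whose relation to the logarithm of the commutator is the subject of Exel's trace formula \cite{Ex,HL,HW}. The path that we use comes from the Whitehead lemma, as in Milnor's symbol of commuting matrices \cite[\S8]{Mil}. The resulting monodromy formula is the degree two part of the one in \cite[\S6]{ENO}; see \cite{Ell,Yam,Yas} for related formulas for the Chern character and in cyclic theory. Our contribution is to observe that this part follows from the definition of the loop, for all $n$ at once, and that nothing more is needed.

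The paper is arranged as follows. In \S\ref{sec-prel} we state the standard facts that we use. In \S\ref{sec-log} we prove that (iv) implies (i), and deduce local $\RKK$-triviality. The group bundle is introduced in \S\ref{sec-bundle}, and the classes $b_x(\theta)$ in \S\ref{sec-action}. Both theorems are deduced in \S\ref{sec-RKK}, and \S\ref{sec-final} discusses the hypothesis on the base.

\section{Preliminaries on C*-algebra bundles and $\ZZ^n$-actions}\label{sec-prel}

All base spaces are locally compact, Hausdorff and second countable. For the base of an NCP bundle, second countability follows from separability. A {\em logarithm} of a continuous map $h:X\to\TT$ is a continuous $\theta:X\to\RR$ with $h=e^{2\pi i\theta}$. By homotopy lifting, $h$ has a logarithm if and only if it is null-homotopic.

We refer to \cite[Appendix C]{Wil} for $C_0(X)$-algebras, also called C*-algebra bundles, and we call $C_0(X)$-linear actions {\em fibre-wise}. For a continuous map $g:Z\to X$ we write $g^*A=C_0(Z)\otimes_{C_0(X)}A$ for the pull-back and $\eps_z:g^*A\to A_{g(z)}$ for evaluation at $z$. We write $A\sim B$ if there is an invertible element $\xi\in\RKK(X;A,B)$ (see \cite{Kas}). Its pull-backs $g^*\xi$ are again invertible. In particular, $\xi$ induces isomorphisms $\xi_x:K_*(A_x)\to K_*(B_x)$, and
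\begin{equation}\label{eq-natural}
\xi_{g(z)}\circ\eps_{z,*}=\eps_{z,*}\circ(g^*\xi)_*\quad\text{on }K_*(g^*A).
\end{equation}

Let $A$ be an NCP $\TT^n$-bundle, and let $\beta$ be the dual action of $\ZZ^n$ on $A\rtimes\TT^n\cong C_0(X,\K)$. Takai duality \cite[Theorem 7.1]{Wil} gives a $C_0(X)$-linear isomorphism $A\otimes\K\cong C_0(X,\K)\rtimes_\beta\ZZ^n$. None of our statements is affected by stabilization. So from now on
$$A=C_0(X,\K)\rtimes_\beta\ZZ^n,$$
where $\beta=(\beta^x)_{x\in X}$ is an arbitrary fibre-wise action. We denote by $\lambda_1,\dots,\lambda_n$ the canonical unitaries belonging to the basis $e_1,\dots,e_n$ of $\ZZ^n$. A pull-back has the same form: $g^*A=C_0(Z,\K)\rtimes\ZZ^n$ for the action $(\beta^{g(z)})_{z\in Z}$. In particular $A_x=\K\rtimes_{\beta^x}\ZZ^n$.

Let $\U$ be the unitary group with the strong topology. The map $\Ad:\U\to\Aut(\K)$ is a locally trivial principal $\TT$-bundle \cite[Chapters 1 and 4]{RW}. Hence
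$$Y_\beta=\{(x,v)\in X\times\U^n:\ \Ad v_j=\beta^x_{e_j}\text{ for }j=1,\dots,n\}$$
is a principal $\TT^n$-bundle over $X$. If $(x,v)\in Y_\beta$, then the automorphisms $\Ad v_j$ commute, so that
\begin{equation}\label{eq-f}
v_kv_j=f_{jk}(x)\,v_jv_k\qquad(j<k)
\end{equation}
with $f_{jk}(x)\in\TT$. These scalars do not depend on $v$, and local sections of $Y_\beta$ show that they are continuous in $x$. This defines the classifying map $f$. It records the Mackey obstructions of the actions $\beta^x$, and so agrees with the map of \cite{ENO} up to a sign convention. The classifying map of $g^*A$ is $f\circ g$.

Suppose that $g:Z\to X$ has a lift $(g,v):Z\to Y_\beta$. The unitaries $u_j=v_j^*\lambda_j\in M(g^*A)$ commute with $C_0(Z,\K)$, and therefore with every $v_k$. Substituting $\lambda_j=v_ju_j$ into $\lambda_j\lambda_k=\lambda_k\lambda_j$ and using \eqref{eq-f}, we get
\begin{equation}\label{eq-u}
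u_ju_k=(f_{jk}\circ g)\,u_ku_j.
\end{equation}

Finally, we need Bott periodicity in the following equivariant form.

\begin{thm}[{Kasparov \cite[\S\S4--5]{Kas}}]
Let $\RR^n$ act on $C_0(\RR^n)$ by the translation action $\tau$. Then the Dirac element in $\KK_n^{\RR^n}(C_0(\RR^n),\CC)$ is invertible.
\end{thm}

Let $\sigma$ be a fibre-wise action of $\ZZ^n$ on a separable $C_0(X)$-algebra $E$. Restrict the Dirac element to $\ZZ^n$, tensor it with $E$ and apply descent \cite[Theorem 3.11]{Kas}. These operations preserve products and units, so we obtain an invertible element of
\begin{equation}\label{eq-Dirac}
\RKK_n\big(X;\ C_0(\RR^n,E)\rtimes_{\tau\otimes\sigma}\ZZ^n,\ E\rtimes_\sigma\ZZ^n\big).
\end{equation}

\section{NCP torus bundles with null-homotopic classifying map}\label{sec-log}

We begin with the case $f\equiv1$. It belongs to the theory of locally unitary actions of Phillips and Raeburn \cite{PR}, and has the following direct proof.

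\begin{lem}\label{lem-comm}
If $f\equiv1$, then $A\cong C_0(Y_\beta,\K)$ as $C_0(X)$-algebras.
\end{lem}

\begin{proof}
Let $q:Y_\beta\to X$ be the projection. The functions $w_j(x,v)=v_j$ are commuting unitary multipliers of $C_0(Y_\beta,\K)$, and $w_j(d\circ q)w_j^*=\beta_{e_j}(d)\circ q$ for $d\in C_0(X,\K)$. So $d\mapsto d\circ q$ and $\lambda_j\mapsto w_j$ define a $C_0(X)$-linear $*$-homomorphism $\pi:A\to C_0(Y_\beta,\K)$.

It suffices to check that $\pi$ is an isomorphism on each fibre \cite[Propositions C.10 and C.24]{Wil}. Fix $(x,v)\in Y_\beta$, and identify $\TT^n$ with $q^{-1}(x)$ by $z\mapsto(x,zv)$. The commuting unitaries $u_j=v_j^*\lambda_j$ identify $A_x$ with $\K\otimes C^*(\ZZ^n)$. The map $\pi_x$ is the identity on $\K$ and sends $u_j$ to the coordinate function $z_j$. Thus it is the Fourier transform onto $\K\otimes C(\TT^n)$.
\end{proof}

\begin{prop}\label{prop-log}
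If $f$ is null-homotopic, then $A\sim C_0(Y_\beta)$.
\end{prop}

\begin{proof}
Choose logarithms $\theta_{jk}$ of the $f_{jk}$, and let $\Theta(x)$ be the strictly upper triangular matrix with entries $\theta_{jk}(x)$. Define unitaries on $L^2(\RR^n)$ by
$$\big(W_s(x)\eta\big)(r)=e^{2\pi i\langle s,\Theta(x)r\rangle}\eta(r-s)\qquad(s\in\RR^n,\ x\in X).$$
They are strongly continuous in $(s,x)$ and satisfy
$$W_sW_t=e^{-2\pi i\langle t,\Theta s\rangle}W_{s+t},\qquad\text{so}\qquad W_{e_k}W_{e_j}=\overline{f_{jk}}\;W_{e_j}W_{e_k}\quad(j<k).$$
Hence $\rho_s^x=\id\otimes\Ad W_s(x)$ defines a fibre-wise action $\rho$ of $\RR^n$ on
$$E=C_0\big(X,\K\otimes\K(L^2(\RR^n))\big).$$
It commutes with $\beta'=\beta\otimes\id$, so $\sigma_m=\beta'_m\rho_m$ is an action of $\ZZ^n$. For $(x,v)\in Y_\beta$, the automorphisms $\sigma^x_{e_j}$ are implemented by the unitaries $v_j\otimes W_{e_j}(x)$, which commute by \eqref{eq-f}. Thus $Y_\sigma\cong Y_\beta$, and Lemma \ref{lem-comm} applies to $\sigma$. We conclude that
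$$E\rtimes_\sigma\ZZ^n\cong C_0(Y_\beta)\otimes\K,\qquad\text{whereas}\qquad E\rtimes_{\beta'}\ZZ^n\cong A\otimes\K.$$

The formula $(\Phi F)(s)=\rho_s(F(s))$ defines a $C_0(X)$-linear automorphism of $C_0(\RR^n,E)$. It conjugates $\tau\otimes\beta'$ to $\tau\otimes\sigma$, because
$$\rho_s\beta'_m\big(F(s-m)\big)=\sigma_m\rho_{s-m}\big(F(s-m)\big).$$
So these two actions have isomorphic crossed products. Applying \eqref{eq-Dirac} to $\beta'$ and to $\sigma$ gives $E\rtimes_{\beta'}\ZZ^n\sim E\rtimes_\sigma\ZZ^n$, as the two degree shifts cancel.
\end{proof}

This already contains the local triviality theorem \cite[Theorem 0.2]{ENO}.

\begin{cor}\label{cor-local}
The following hold for every classifying map $f$.
\begin{itemize}
\item[(a)] Each $x\in X$ has an open neighbourhood $V$ over which the restriction $A(V)$ is $\RKK$-equivalent to $C_0(V,A_x)$.
\item[(b)] If $\Delta$ is compact and contractible and $g:\Delta\to X$ is continuous, then $\eps_{z,*}:K_*(g^*A)\to K_*(A_{g(z)})$ is bijective for all $z\in\Delta$.
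\end{itemize}
\end{cor}

\begin{proof}
Over a small $V$, and also after pulling back to $\Delta$, the map $f$ is null-homotopic and $Y_\beta$ is trivial. Hence $A(V)\sim C_0(V)\otimes C(\TT^n)$ and $g^*A\sim C(\Delta)\otimes C(\TT^n)$. Evaluating the first equivalence at $x$ shows that $C(\TT^n)$ is $\KK$-equivalent to $A_x$, which gives (a). The evaluation maps of $C(\Delta)\otimes C(\TT^n)$ are homotopy equivalences, so (b) follows from \eqref{eq-natural}.
\end{proof}

\section{The $K$-theory group bundle}\label{sec-bundle}

Corollary \ref{cor-local} allows us to make the definition of \cite[\S4]{ENO}.

\begin{defn}
The {\em $K$-theory group bundle} $\K_*(A)$ consists of the groups $K_*(A_x)$ and, for each path $\gamma:[0,1]\to X$, the isomorphism
$$c_\gamma=\eps_{1,*}\circ\eps_{0,*}^{-1}:K_*(A_{\gamma(0)})\to K_*(\gamma^*A)\to K_*(A_{\gamma(1)}).$$
It is {\em trivial} if there are isomorphisms $\phi_x$ from the $K_*(A_x)$ onto a fixed group such that $\phi_{\gamma(1)}\circ c_\gamma=\phi_{\gamma(0)}$ for all paths $\gamma$.
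\end{defn}

Let $g:\Delta\to X$ be as in Corollary \ref{cor-local}, and let $\delta$ be a path in $\Delta$. The evaluations of $g^*A$ at $\delta(0)$ and $\delta(1)$ factor through $(g\circ\delta)^*A$, so $c_{g\circ\delta}=\eps_{\delta(1),*}\circ\eps_{\delta(0),*}^{-1}$. Taking for $\Delta$ an interval and a square, we see that $c_\gamma$ respects concatenation and homotopy of paths. This gives the action of $\pi_1(X,x)$ on $K_*(A_x)$.

\begin{lem}\label{lem-const}
Suppose that $A\sim C_0(Y)$ for a principal $\TT^n$-bundle $Y\to X$. Then there are isomorphisms $\phi_x:K_*(A_x)\to K^*(\TT^n)$ such that
$$z\mapsto\phi_{g(z)}(\eps_{z,*}a)$$
is locally constant whenever $Z$ is compact, $g:Z\to X$ is continuous and $a\in K_*(g^*A)$. In particular, $\K_*(A)$ is trivial.
\end{lem}

\begin{proof}
By \eqref{eq-natural} it suffices to treat $C_0(Y)$ in place of $A$. Each point of the fibre $Y_x$ gives a homeomorphism $\TT^n\to Y_x$. These homeomorphisms are all homotopic, so they induce the same isomorphism $\phi_x:K^*(Y_x)\to K^*(\TT^n)$. In a local trivialization of $g^*Y$, a projection or unitary matrix over $C(g^*Y)$ is a norm continuous family of such matrices over $C(\TT^n)$. The $K$-theory class of such a family is locally constant. For the last assertion, take $Z=[0,1]$.
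\end{proof}

\section{The action of $\pi_1(X)$ on a Bott class}\label{sec-action}

For a unital C*-algebra $B$, Bott periodicity \cite[\S9]{Bla} identifies $K_0(B)$ naturally with the group of homotopy classes of loops in $U_\infty(B)$ based at $1$. Addition corresponds to pointwise multiplication, and $[1]$ corresponds to the loop $t\mapsto e^{2\pi it}1_B$.

\begin{lem}\label{lem-Bott}
Let $u,u'\in B$ be unitaries and let $h\in B$ be self-adjoint with $uu'=e^{2\pi ih}u'u$. There is a class $b(u,u',h)\in K_0(B)$, natural for unital $*$-homomorphisms, such that
$$b(zu,z'u',h+m)=b(u,u',h)+m[1]\qquad(z,z'\in\TT,\ m\in\ZZ).$$
\end{lem}

\begin{proof}
For $t\in[0,1]$ let $R_t\in M_2(\CC)$ be the rotation through the angle $\pi t/2$. Put $U=\diag(u,1)$, $V_t=R_t\diag(1,u')R_t^*$ and
$$\ell(t)=\diag(e^{2\pi ith},1)\;V_t\,U\,V_t^*\,U^*.$$
Since $V_0=\diag(1,u')$ commutes with $U$, we have $\ell(0)=1$. Since $V_1=\diag(u',1)$, the hypothesis gives $\ell(1)=1$. Let $b(u,u',h)$ be the class of the loop $\ell$. Naturality is clear from the formula. Paths in $\TT$ from $1$ to $z$ and $z'$ give a homotopy of based loops, so the scalars have no effect. Replacing $h$ by $h+m$ multiplies $\ell(t)$ by $\diag(e^{2\pi imt},1)$, which adds $m[1]$.
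\end{proof}

Fix indices $j<k$ and a rank one projection $p\in\K$. We regard $p$ as an element of every $A_x$ and, for compact $Z$, as a constant function in $C(Z,\K)\subseteq g^*A$.

\begin{prop}\label{prop-classes}
There are classes $b_x(\theta)\in K_0(A_x)$, defined for all $x\in X$ and $\theta\in\RR$ with $e^{2\pi i\theta}=f_{jk}(x)$, which have the following properties.
\begin{itemize}
\item[(a)] $b_x(\theta+m)=b_x(\theta)+m[p]$ for $m\in\ZZ$, and $[p]$ has infinite order in $K_0(A_x)$.
\item[(b)] Let $Z$ be compact, let $g:Z\to X$ admit a lift to $Y_\beta$, and let $\theta$ be a logarithm of $f_{jk}\circ g$. Then there is $b\in K_0(g^*A)$ with $\eps_{z,*}b=b_{g(z)}(\theta(z))$ for all $z\in Z$.
\end{itemize}
\end{prop}

\begin{proof}
In the situation of (b), choose a lift $(g,v)$. The unitaries $u_j,u_k$ of \eqref{eq-u} commute with $p$. So $pu_j$, $pu_k$ and $\theta p$ satisfy the hypothesis of Lemma \ref{lem-Bott} in the unital algebra $p(g^*A)p$. Let $b$ be the image of $b(pu_j,pu_k,\theta p)$ in $K_0(g^*A)$.

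For $Z=\{x\}$ this defines $b_x(\theta)$. Another choice of $v$ only multiplies $u_j$ and $u_k$ by scalars, so it gives the same class. Now (b) and the formula in (a) follow from the lemma.

The projection $p$ is full in $A_x$, so $K_0(pA_xp)\to K_0(A_x)$ is an isomorphism. Let $P:A_x\to\K$ be the canonical conditional expectation of the crossed product. As $\Tr$ is $\beta^x$-invariant, $\Tr\circ P$ restricts to a tracial state on $pA_xp$. The induced homomorphism $K_0(A_x)\to\RR$ sends $[p]$ to $1$, so $[p]$ has infinite order.
\end{proof}

For a loop $\gamma$ in $X$, let $\langle f_{jk},\gamma\rangle$ denote the winding number of $f_{jk}\circ\gamma$.

\begin{cor}\label{cor-monodromy}
If $\gamma$ is a loop at $x$ and $e^{2\pi i\theta_0}=f_{jk}(x)$, then
$$c_\gamma\big(b_x(\theta_0)\big)=b_x(\theta_0)+\langle f_{jk},\gamma\rangle\,[p].$$
In particular, $c_\gamma=\id$ implies $\langle f_{jk},\gamma\rangle=0$.
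\end{cor}

\begin{proof}
The map $\gamma:[0,1]\to X$ lifts to a path in $Y_\beta$, and $f_{jk}\circ\gamma$ has a logarithm $\theta$ with $\theta(0)=\theta_0$. By part (b) of the proposition, $c_\gamma(b_x(\theta_0))=b_x(\theta(1))$. Since $\theta(1)=\theta_0+\langle f_{jk},\gamma\rangle$, part (a) gives both claims.
\end{proof}

\section{$\RKK$-equivalence to commutative bundles}\label{sec-RKK}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-log} gives (iv) $\Rightarrow$ (i), Lemma \ref{lem-const} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is immediate from the definition. If (iii) holds, then by Corollary \ref{cor-monodromy} each $f_{jk}$ has winding number zero along every loop. As $X$ is path connected and locally path connected, the lifting criterion \cite[Proposition 1.33]{Hat} provides a logarithm of each $f_{jk}$. This is (iv).
\end{proof}

Only the appeal to the lifting criterion used a hypothesis on $X$. Over a general base, the classes $b_x(\theta)$ can be used to select a logarithm directly.

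\begin{proof}[Proof of Theorem \ref{thm-general}]
(a) It remains to prove (i) $\Rightarrow$ (iv). Take $\phi_x$ as in Lemma \ref{lem-const}, fix $j<k$, and choose an injection $\nu$ of the countable set $K^*(\TT^n)$ into $\NN$. For $e^{2\pi i\theta}=f_{jk}(x)$ put
$$N(x,\theta)=\nu\big(\phi_x(b_x(\theta))\big).$$
By Proposition \ref{prop-classes}(a), $N(x,\cdot)$ is injective. So it attains its minimum at a unique point $\vartheta(x)$. We claim that $\vartheta$ is continuous, and hence a logarithm of $f_{jk}$.

Given $x_0$, choose a compact neighbourhood on which $Y_\beta$ has a section and $f_{jk}$ has a logarithm $\theta$ with $\theta(x_0)=\vartheta(x_0)$. By Proposition \ref{prop-classes}(b) and Lemma \ref{lem-const}, both $\phi_x(b_x(\theta(x)))$ and $\phi_x([p])$ are constant on a smaller neighbourhood $V$ of $x_0$. Therefore
$$N(x,\theta(x)+m)=\nu\big(\phi_x(b_x(\theta(x)))+m\,\phi_x([p])\big)$$
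is independent of $x\in V$, for every $m\in\ZZ$. At $x_0$ it is smallest for $m=0$. Hence $\vartheta=\theta$ on $V$, which proves the claim.

(b) If (iii) holds, then $c_\gamma$ depends only on the endpoints of $\gamma$, and transport to a base point trivializes $\K_*(A)$. So (ii) and (iii) are equivalent. By Corollary \ref{cor-monodromy}, they imply that $f$ is zero on $\pi_1(X)$.

Conversely, let $f$ be zero on $\pi_1(X)$, and regard a loop $\gamma$ as a map $g:\TT\to X$. Then $f\circ g$ is null-homotopic, so $\K_*(g^*A)$ is trivial by (a). Since $c_\gamma$ is the transport of $\K_*(g^*A)$ once around the circle, $c_\gamma=\id$.
\end{proof}

\section{Some final comments}\label{sec-final}

Let $X$ be path connected. By Theorem \ref{thm-general}, conditions (i)--(iv) are equivalent as soon as $X$ has the following property:
\begin{itemize}
\item[(L)] Every continuous map $X\to\TT$ which is zero on $\pi_1(X)$ is null-homotopic.
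\end{itemize}
This property is homotopy invariant and holds for locally path connected spaces. It enters \cite[proof of Proposition 7.1]{ENO} through the identification of $[X,\TT]$ with the dual of $H_1(X,\ZZ)$. For $n\geq2$ it is also necessary, so the hypothesis cannot be weakened further.

\begin{ex}\label{ex-Warsaw}
Let $h:X\to\TT$ be zero on $\pi_1(X)$ but not null-homotopic. Define unitaries on $\ell^2(\ZZ)$ by
$$v_1\delta_m=\delta_{m+1},\qquad v_2(x)\delta_m=h(x)^m\delta_m,\qquad v_j=1\quad(j>2).$$
Then $v_2v_1=h\,v_1v_2$, so $\beta_{e_j}=\Ad v_j$ defines a fibre-wise action with $f_{12}=h$ and all other $f_{jk}$ equal to $1$. By Takai duality, $C_0(X,\K)\rtimes_\beta\ZZ^n$ with its dual action is an NCP $\TT^n$-bundle. By Theorem \ref{thm-general} it satisfies (ii) and (iii), but neither (i) nor (iv).

Such a map $h$ exists on the Warsaw circle. This space consists of the closure of the graph of $\sin(\pi/t)$, $0<t\leq1$, together with an otherwise disjoint arc from $(0,-1)$ to $(1,0)$. It is compact, metrizable and path connected, with trivial fundamental group (see \cite[\S1.3, Exercise 7]{Hat}). Collapsing the segment $\{0\}\times[-1,1]$ gives a quotient map $h$ onto a circle. A logarithm of $h$ would be constant on that segment. It would therefore descend to a logarithm of the identity map of $\TT$, which is impossible.
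\end{ex}

Our argument does not compute the action of $\pi_1(X)$ on all of $K_*(A_x)$, since the theorem does not require it. For that computation, for the partial results on $\RKK$-equivalence between two noncommutative bundles, and for the application to $T$-duality, we refer to \cite[\S\S6--8]{ENO}.

\end{document}
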